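\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,booktabs}
\usepackage[authoryear,round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\mean}{mean}
\newcommand{\eps}{\varepsilon}
\newcommand{\gr}[1]{\langle #1\rangle}
\title{The Randomized Competitive Ratio of Online Makespan\\
Scheduling on Related Machines Exceeds $e$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider randomized algorithms for online makespan minimization on
related machines. Chen and Xiao recently proved a lower bound of $e$ on
their competitive ratio. This value is a natural candidate for the exact
answer: it is achievable when preemption is allowed, and also when the job
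sequence is known except for its length. We prove that it is not the
answer. No randomized algorithm is $(e+10^{-4})$-competitive. The main tool
is a reduction that turns adaptive adversaries against deterministic
algorithms into one oblivious adversary against randomized algorithms.
These adaptive adversaries may even know in advance how the algorithm's
makespan will grow.

\smallskip\noindent\textbf{Keywords.} Scheduling; Online algorithms;
Related machines; Randomized algorithms; Lower bounds
\end{abstract}

\section{Introduction}

An online scheduler for machines of different speeds faces two kinds of
uncertainty. It does not know how far the optimal makespan will rise, so it
cannot tell how much load to allow now. It also does not know the sizes of
later jobs, so it cannot tell which gaps they will fit into. The first kind
is present even when jobs may be preempted. The second matters because jobs
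are indivisible.

For randomized algorithms, the first kind costs a factor of exactly $e$.
Random doubling attains this factor if the job sequence is known and only
its end is hidden, and \citet{ChenXiao2026} proved a lower bound of $e$
with a single such sequence. The question is therefore whether the second
kind of uncertainty costs anything more. We show that it does.

\subsection{Model and notation}

We are given $m$ machines with positive speeds. A job of size $p$ has
processing time $p/s$ on a machine of speed $s$. Jobs are revealed in a
list, and each must be placed permanently on one machine before the next
appears. The \emph{load} of a machine is the total processing time of its
jobs, and the \emph{makespan} is the largest load. For an input $I$, we
write $C_{\max}^{\mathcal A}(I)$ for the makespan of an algorithm
$\mathcal A$ and $\OPT(I)$ for the smallest makespan of any assignment.

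A randomized algorithm is \emph{$\alpha$-competitive} if
$\mathbb E[C_{\max}^{\mathcal A}(I)]\le\alpha\OPT(I)$ for all speed vectors
and all finite inputs. The input is fixed independently of the algorithm's
random choices, that is, the adversary is oblivious. Logarithms are
natural. For $G\ge0$ and $x>0$, let $G\bmod x=G-x\lfloor G/x\rfloor$.

\subsection{Our results}

Our main result is that no randomized algorithm is
$(e+10^{-4})$-competitive (Theorem~\ref{thm:main}). In particular,
non-preemptive scheduling with randomization is strictly harder than
preemptive scheduling without it, since the latter admits ratio $e$
\citep{EJS2009}. No argument that uses the prefixes of a single job
sequence can prove our bound (Proposition~\ref{prop:known}).
Table~\ref{tab:bounds} lists the bounds.

The proof rests on a general reduction (Theorem~\ref{thm:reduction}). A
\emph{profile} prescribes the allowed makespan as a function of the current
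bound on the optimum. The reduction says that it suffices to defeat each
profile separately, with an adaptive adversary and machines tailored to
that profile. All these adversaries can then be run simultaneously and
obliviously on machines of widely separated speeds.

We do not determine the optimal ratio, and we do not improve the upper
bound. The numerical gain is small and has not been optimized. The content
of the theorem is that $e$ is not attainable.

\begin{table}[htbp]
\centering\small
\caption{Randomized non-preemptive scheduling on arbitrarily many related
machines. The lower bounds of $e$ are from \citet{ChenXiao2026}, and
$4.3111$ is from \citet{BCK2000}. The upper bound of $e$ is standard random
doubling.}
\label{tab:bounds}
\begin{tabular}{@{}lcccc@{}}
\toprule
&\multicolumn{2}{c}{Only the length is hidden}
&\multicolumn{2}{c}{Online}\\
\cmidrule(lr){2-3}\cmidrule(lr){4-5}
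&Lower bound&Upper bound&Lower bound&Upper bound\\
\midrule
Previous results&$e$&$e$&$e$&$4.3111$\\
This paper&---&---&$e+10^{-4}$&---\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Related work}

\paragraph{Identical machines.}
\citet{CVW1994} and \citet{Sgall1997} proved a randomized lower bound
tending to $e/(e-1)$, which also holds with preemption.
\citet{Albers2002} gave a $1.916$-competitive randomized algorithm. For
three machines, \citet{Tichy2004} showed that the randomized ratio is
strictly larger than the preemptive one.

\paragraph{Related machines.}
\citet{Aspnes1997} obtained the first constant ratio. \citet{BCK2000}
improved it to $5.8284$ for deterministic and $4.3111$ for randomized
algorithms. \citet{EpsteinSgall2000} proved a randomized lower bound of
$2$, and \citet{EbenlendrSgall2015} a deterministic lower bound of $2.564$.
\citet{ChenXiao2026} lowered the deterministic upper bound to $4.8572$ and
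raised both lower bounds to $e$. With preemption, \citet{EbenlendrSgall2009}
gave an $e$-competitive randomized algorithm, and \citet{EJS2009} showed
that the same ratio is achievable deterministically.

\paragraph{Sources of the techniques.}
Our construction starts from the idea of \citet{ChenXiao2026}: machines
form speed levels, batches of growing jobs exclude one level after another,
and the optimum rises slowly. The constant $e$ arises similarly for
hierarchical servers \citep{BFN2001}. Wasting capacity by revealing a job
size late is familiar from online knapsack problems \citep{CJS2016}.
Repeating a random guess until one copy imitates an adaptive adversary is
also a known device for objectives that take a maximum. What we add is the
reduction to profiles, and a way of placing the levels that defeats every
profile of mean close to $e$.

\section{From adaptive to oblivious adversaries}
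\label{sec:reduction}

\subsection{Profiles and trials}

Fix a number $N$ of \emph{stages} and bounds $0<T_1\le\dots\le T_N$. A
\emph{profile} is a vector $c=(c_1,\dots,c_N)$ with
$0<c_1\le\dots\le c_N$. For any vector $c$, let
\[
\mean(c)=\frac1N\sum_{j=1}^N\frac{c_j}{T_j}.
\]

A \emph{trial} consists of finitely many machines and a procedure that
releases finitely many jobs in stages $1,\dots,N$. At $d$ points, whose
stages are fixed in advance, the procedure takes one of $r$ \emph{options}.
The jobs released depend only on the options taken so far. The trial is
\emph{legal} if, for all options and every $j$, the jobs of stages
$1,\dots,j$ have a schedule of makespan at most $T_j$.

For each integer $q\ge1$, a trial defines a game in which every machine and
every job is replaced by $q$ copies. A \emph{player} either assigns each
arriving job to a machine or \emph{rejects} it. An \emph{adversary} picks
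the options and sees all earlier moves. The player \emph{obeys} $c$ if, for
every $j$, no load exceeds $c_j$ at the end of stage $j$. The trial
\emph{defeats} $c$ if there is a $\beta>0$ with the following property: for
every $q$, the adversary has a deterministic strategy against which every
player who obeys $c$ rejects jobs of total size at least $\beta q$.

\subsection{The reduction}

\begin{theorem}
\label{thm:reduction}
Suppose that every profile of mean less than $\alpha$ is defeated by some
legal trial, and let $0<\kappa<\alpha$. For all sufficiently large $m$,
there are $m$ machines on which every randomized online algorithm
$\mathcal A$ has an input $I$ with
$\mathbb E[C_{\max}^{\mathcal A}(I)]>\kappa\OPT(I)$.
\end{theorem}

\begin{proof}
Choose $\alpha'\in(\kappa,\alpha)$. Let $\mathcal P$ be the set of profiles
of mean less than $\alpha$ whose entries are multiples of
$(\alpha-\alpha')T_1/2$. This set is finite. By rounding up, every
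nonnegative non-decreasing vector of mean at most $\alpha'$ is dominated
coordinatewise by a member of $\mathcal P$. Let $R$ be the largest entry
occurring in $\mathcal P$.

For each $c\in\mathcal P$, fix a legal trial that defeats $c$, with
parameters $d_c,r_c,\beta_c$. Choose $M$ such that
\begin{equation}
\label{eq:copies}
\sum_{c\in\mathcal P}\bigl(1-r_c^{-d_c}\bigr)^M<1-\frac{\kappa}{\alpha'}.
\end{equation}

\emph{The machines.} We create $M$ \emph{groups} for each $c\in\mathcal P$,
one group at a time. A group for $c$ is a copy of its trial with
multiplicity $q$, in which all speeds and job sizes are multiplied by some
$\lambda>0$. This scaling does not change processing times within the
group. For each new group, first choose $\lambda$ small and then $q$ large,
so that:
\begin{enumerate}[label=(\alph*)]
\item every possible job of an earlier group has processing time greater
than $R$ on every machine of the new group;
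\item $\lambda\beta_cq$ exceeds $R$ times the total speed of all earlier
groups.
\end{enumerate}
To reach any larger value of $m$, add machines on which every possible job
takes more than $R$ time units.

\emph{The input.} Run stage $1$ of all groups in a fixed order, then stage
$2$ of all groups, and so on. Draw every option independently and
uniformly. This input does not depend on the algorithm. By legality, the
optimum after stage $j$ is at most $T_j$.

Fix the random choices of $\mathcal A$, and let $C_j$ be its makespan after
stage $j$. Within each group, $\mathcal A$ acts as a player: a job of the
group counts as rejected if it is placed outside the group, and jobs of
other groups are ignored. Before each option of a group is drawn, the
adversary's strategy for that group prescribes one option. (If the player
has already disobeyed the profile, prescribe any fixed option.) Call a
group \emph{faithful} if all its drawn options are the prescribed ones.

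Conditioned on everything earlier, a draw in a group for $c$ agrees with
the prescription with probability exactly $1/r_c$. These agreement events
are therefore independent. By \eqref{eq:copies}, with probability greater
than $\kappa/\alpha'$ every $c\in\mathcal P$ has a faithful group.

On this event, we claim that $\mean(C_1,\dots,C_N)>\alpha'$. Otherwise some
$c\in\mathcal P$ dominates $(C_1,\dots,C_N)$. Then $\mathcal A$ obeys $c$
in a faithful group for $c$, so it places jobs of total size at least
$\lambda\beta_cq$ outside that group. No load exceeds $R$. By (a) and the
choice of the added machines, these jobs lie on earlier groups. By (b),
they do not fit there. This proves the claim.

Averaging over the options and the random choices of $\mathcal A$ gives
$\mathbb E[\mean(C_1,\dots,C_N)]>\kappa$. Hence there are a stage $j$ and a
fixed outcome of the options for which $\mathbb E[C_j]>\kappa T_j$. Let $I$
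consist of the jobs of stages $1,\dots,j$ under this outcome. Since
$\mathcal A$ is online, its expected makespan on $I$ is $\mathbb E[C_j]$,
and $\OPT(I)\le T_j$.
\end{proof}

\section{A randomized lower bound above $e$}
\label{sec:lower}

\begin{theorem}
\label{thm:main}
For all sufficiently large $m$, there are $m$ related machines on which
every randomized online algorithm $\mathcal A$ has a finite input $I$ with
\[
\mathbb E\bigl[C_{\max}^{\mathcal A}(I)\bigr]>(e+10^{-4})\OPT(I).
\]
\end{theorem}

We describe the idea first. Work arrives at rate $e$ along a parameter $t$.
The machines that can still take jobs at $t$ have total speed about
$e^{-t}$, and the optimum is at most about $e^t$. A player whose loads are
bounded by $C(t)$ can then accept roughly $\int C(t)e^{-t}\,dt$. This gives
the bound $e$.

To do better, we make the last jobs that a level can take \emph{coarse},
and choose their size after seeing the loads. This wastes the most recent
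increase of $C$. The offline schedule also leaves gaps next to coarse jobs,
so we precede them by enough \emph{fine} jobs to fill those gaps. The levels
are placed so that the fine jobs are of little use to the player. Either
they arrive before $C$ increases, or the increase is so large that they can
top up only a few machines.

\subsection{The construction}

Set
\[
\eps=10^{-6},\qquad H=10^5,\qquad N=H/\eps,\qquad T_j=(1+\eps)e^{j\eps},
\]
\[
\alpha=e+1.04\cdot10^{-4},\qquad
\gamma=e+1.4\cdot10^{-4},\qquad
\delta=1/3000.
\]
Fix a profile $c$ of mean less than $\alpha$. We construct a legal trial
that defeats it. For $0<t\le H$, put
\[
C(t)=c_{\lceil t/\eps\rceil},\qquad g(t)=C(t)e^{-t}.
\]
The function $C$ is a non-decreasing, left-continuous step function. We
have
\begin{equation}
\label{eq:mean}
\frac1H\int_0^Hg(t)\,dt\le(1+\eps)e^{\eps}\mean(c)<e+1.1\cdot10^{-4}.
\end{equation}

The first lemma finds a range of $t$ in which the profile is both small on
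average and bounded. The second provides the sizes of the coarse jobs.

\begin{lemma}
\label{lem:range}
There are $0\le a<b\le H$ such that
\[
\int_a^bg(t)\,dt=\gamma(b-a)-3,\qquad g(b)\le\gamma,\qquad
g(t)<9\quad(a<t\le b).
\]
\end{lemma}

\begin{proof}
Let $D(t)=\int_0^t(\gamma-g)$. By \eqref{eq:mean}, $D(H)>3$. Let $b$ be the
first point at which $D(b)-\min_{[0,b]}D=3$, and let $a$ attain this
minimum. This gives the first assertion, and
\begin{equation}
\label{eq:band}
D(a)\le D(t)\le D(b)=D(a)+3\qquad(a\le t\le b).
\end{equation}
If $g(b)>\gamma$, then $D$ is strictly decreasing just before $b$,
contradicting \eqref{eq:band}.

Suppose that $g(t)\ge9$ for some $t\in(a,b]$. Since $C$ is non-decreasing,
$g(t+h)\ge9e^{-h}$ for $0\le h\le b-t$. As $g(b)\le\gamma$, the point
$t'=t+\log(9/\gamma)$ is at most $b$. But
\[
D(t)-D(t')\ge9-\gamma-\gamma\log(9/\gamma)>3.02,
\]
which again contradicts \eqref{eq:band}.
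\end{proof}

\begin{lemma}
\label{lem:remainder}
There is a finite set $X\subset[1/2,1]$ such that, for every
$G\in[1/5,601]$, the average of $G\bmod x$ over $x\in X$ is at least $1/5$.
\end{lemma}

\begin{proof}
If $G<1/2$, then $G\bmod x=G$ for all $x\in[1/2,1]$. For $G\ge1/2$, we
first show that
\[
h(G):=2\int_{1/2}^1(G\bmod x)\,dx\ge\frac14.
\]
For $1/2\le G\le1$, direct integration gives $h(G)=G-G^2+1/4\ge1/4$. For
$1\le G\le2$, it gives
\[
h(G)=G-\frac12-\frac{G^2}4-\max\Bigl\{0,\frac{G^2}9-\frac14\Bigr\}.
\]
This function is concave, with values $1/4$ and $11/36$ at the endpoints.

For $G\ge2$, substitute $y=G/x$ and write $\{y\}$ for the fractional part.
Then
\[
h(G)=\frac38+2G^2\int_G^{2G}\frac{\{y\}-1/2}{y^3}\,dy.
\]
The numerator has the continuous antiderivative $(\{y\}^2-\{y\})/2$, which
takes values in $[-1/8,0]$. Integration by parts shows that the integral is
at least $-1/(8G^3)$. Thus $h(G)\ge3/8-1/(4G)\ge1/4$.

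On $[1/2,1]$, the function $x\mapsto G\bmod x$ has slopes in $[-2G,0]$ and
at most $G+1$ jumps, each of height at most one. Its total variation is
therefore at most $2G+1\le1203$. Let $X$ consist of the midpoints of
$25000$ equal subintervals of $[1/2,1]$. The average over $X$ differs from
$h(G)$ by at most $1203/25000<1/20$.
\end{proof}

\paragraph{A grid of loads.}
For $\theta\in[0,1)$, consider the grid
$\{(1+\delta)^{i+\theta}:i\in\mathbb Z\}$. Let $\gr y$ be the largest grid
point strictly below $y>0$, so that $\gr y<y\le(1+\delta)\gr y$. If
$\theta$ is uniformly random, then
\[
\mathbb E\gr y=y\int_0^1(1+\delta)^{-\sigma}\,d\sigma
\le\Bigl(1-\frac\delta2+\delta^2\Bigr)y.
\]
We can therefore fix $\theta$ such that
\begin{equation}
\label{eq:grid}
\int_a^b\gr{C(t)}e^{-t}\,dt
\le\Bigl(1-\frac\delta2+\delta^2\Bigr)\int_a^bg(t)\,dt.
\end{equation}

\paragraph{The intervals.}
We partition $(a,b]$ into intervals, working from right to left and
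starting with $t^+=b$. Given the right endpoint $t^+>a$, put
\[
z=\gr{C(t^+)},\qquad z'=(1+\delta)^{-30}z,\qquad \xi=5\delta z.
\]
Both $z$ and $z'$ are grid points, and $0.0099z\le z-z'\le0.01z$. Let $v$
be the last point of $(a,t^+]$ at which $C\le z$, and let $v'$ be the last
point at which $C\le z'$. In either case, use $a$ if there is no such
point. Then $a\le v'\le v<t^+$. Define
\[
F(t)=t+\frac\xi e\bigl(e^{-t}-e^{-t^+}\bigr),
\]
and note that $F(v)>v$. If $F(v')\ge v$, set $t^-=v'$. Otherwise, choose
$t^-\in(v',v)$ with $F(t^-)=v$. The new interval is $(t^-,t^+]$, and its
\emph{switch point} is $u=F(t^-)$.

If $t^->a$, continue with $t^-$ as the next right endpoint. Since
$C(t^-)\le z<C(t^+)$ and $C$ takes finitely many values, the process
terminates. Number the resulting endpoints $a=t_0<t_1<\dots<t_K=b$. Attach
the index $k$ to the quantities defined for $(t_{k-1},t_k]$, and put
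\[
V_k=e^{-t_{k-1}}-e^{-t_k}\quad(1\le k\le K),\qquad V_{K+1}=e^{-b}.
\]

\begin{lemma}
\label{lem:intervals}
For $1\le k\le K$, the following hold.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $z_ke^{-t_{k-1}}\le9/0.99$.
\item $t_{k-1}\le v_k\le u_k<t_k$ and $e(u_k-t_{k-1})=\xi_kV_k$.
\item Either $C\le z_k$ on $(a,u_k]$, or $C\le z'_k$ on $(a,t_{k-1}]$.
\item $\displaystyle(1-0.168\,\delta)\,z_kV_k
\le\int_{t_{k-1}}^{t_k}\gr{C(t)}e^{-t}\,dt$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $(t_{k-1},t_k]$ we have $C>z'_k\ge0.99z_k$ and $g<9$. Letting $t$
decrease to $t_{k-1}$ gives (i).

All of (ii) except $u_k<t_k$ is immediate from the definitions. Since
$V_k\le e^{-t_{k-1}}(t_k-t_{k-1})$, part (i) gives
\[
u_k-t_{k-1}\le\frac{5\delta}{e}\cdot\frac9{0.99}\,(t_k-t_{k-1})
<t_k-t_{k-1}.
\]
Part (iii) holds because either $u_k=v_k$ or $t_{k-1}=v'_k$.

For (iv), note that $\gr C=z_k$ on $(v_k,t_k]$ and $\gr C\ge z'_k$ on
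$(t_{k-1},v_k]$. By (i) and (ii),
\[
z_kV_k-\int_{t_{k-1}}^{t_k}\gr{C(t)}e^{-t}\,dt
\le0.01z_ke^{-t_{k-1}}\,\frac{\xi_kV_k}{e}
\le\frac{0.01\cdot9\cdot5}{0.99\,e}\,\delta z_kV_k
\le0.168\,\delta z_kV_k.\qedhere
\]
\end{proof}

\paragraph{The machines.}
Let $\varphi=\min\{\eps e^a,\xi_1/2,\dots,\xi_K/2\}$. For
$1\le k\le K+1$, \emph{level} $k$ consists of identical machines of speed
$s_k$ and total speed $V_k$. Thus levels $k,\dots,K+1$ have total speed
$e^{-t_{k-1}}$. Choose the numbers of machines from level $K+1$ downwards,
each large enough that
\begin{equation}
\label{eq:speeds}
2K\,C(b)\,s_{K+1}\le0.1,\qquad s_{k+1}>\frac{C(b)}{\varphi}\,s_k
\quad(1\le k\le K).
\end{equation}

\paragraph{The jobs.}
A job of size $p$ occupies a \emph{slot} of length $p/e$ on the $t$-axis.
Its \emph{stamp} is the right endpoint of its slot, and a job with stamp
$t$ belongs to stage $\lceil t/\eps\rceil$. Jobs arrive in the order of
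their stamps. For $k=1,\dots,K$, \emph{batch} $k$ is released as follows.
\begin{enumerate}
\item Release \emph{fine} jobs of size $\varphi s_k$ in consecutive slots
starting at $t_{k-1}$, for as long as the slots fit into $[t_{k-1},u_k]$.
\item Take an option $x_k\in X$. This step belongs to stage
$\lceil u_k/\eps\rceil$.
\item Release \emph{coarse} jobs of size $x_k\xi_ks_k$ in consecutive slots
starting at $u_k$, for as long as the slots fit into $[u_k,t_k]$.
\end{enumerate}

Every job of batch $k$ has size between $\varphi s_k$ and $C(b)s_k$. By
\eqref{eq:speeds}, it takes more than $C(b)$ time units on any level below
$k$, and less than $\varphi$ on any level above $k$. Each of the $2K$ parts
of $[a,b]$ leaves less than one slot unused. Hence, for all options, the
total size $W$ of the jobs satisfies
\begin{equation}
\label{eq:total}
W\ge e(b-a)-0.1.
\end{equation}

\subsection{Offline schedules}

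\begin{lemma}
\label{lem:legal}
The trial is legal.
\end{lemma}

\begin{proof}
Fix the options and $t\in(a,b]$, and put $y=e^t$. It suffices to schedule
the jobs with stamp at most $t$ within makespan $(1+\eps)y$, and to apply
this with $t=\min\{j\eps,b\}$. We consider only these jobs.

First, for every $k$, place as many coarse jobs of batch $k$ on level $k$
as fit within load $y$. Call the remaining coarse jobs \emph{leftover}.
Give rank $k$ to the fine jobs of batch $k$, and rank $k+1$ to its leftover
jobs. A job of rank $i$ takes at most $\varphi\le\eps y$ time units on
every level from $i$ upwards.

Now process the unplaced jobs in non-increasing order of rank. Put a job of
rank $i$ on any machine of level at least $i$ whose load is below $y$. All
loads remain at most $(1+\eps)y$, so we need only show that such a machine
always exists.

Suppose that none exists for some job of rank $i$. All machines of levels
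$i,\dots,K+1$ then have load at least $y$. Their jobs, as well as the
current job, belong to batches $i,\dots,K$ or are leftover jobs of batch
$i-1$. The jobs of these two kinds therefore have total size greater than
$ye^{-t_{i-1}}$.

If $i=1$ or batch $i-1$ has no leftover jobs, then all these jobs have
their slots in $[t_{i-1},t]$. Using $e\sigma\le e^\sigma$, we bound their
total size by
\[
e(t-t_{i-1})\le e^{t-t_{i-1}}=ye^{-t_{i-1}},
\]
a contradiction.

Otherwise, put $k=i-1$. Since a coarse job of batch $k$ was left over,
every machine of level $k$ carries coarse load greater than $y-\xi_k$.
Counting those jobs too, the jobs with slots in $[u_k,t]$ have total size
greater than
\[
ye^{-t_k}+(y-\xi_k)V_k=e^{t-t_{k-1}}-\xi_kV_k.
\]
By Lemma~\ref{lem:intervals}(ii), however, their total size is at most
\[
e(t-u_k)=e(t-t_{k-1})-\xi_kV_k\le e^{t-t_{k-1}}-\xi_kV_k.
\]
This is again a contradiction.
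\end{proof}

\subsection{Analysis of online players}

Consider the game with multiplicity $q$ and a player who obeys $c$.
Immediately after a job with stamp $t$, every load is at most $C(t)$.

\begin{lemma}
\label{lem:level}
For each $k\le K$, the adversary can choose $x_k$ so that the jobs assigned
to level $k$ during the whole game have total size at most
$(1+0.169\,\delta)\,z_kV_kq$.
\end{lemma}

\begin{proof}
Write $z=z_k$ and $\xi=\xi_k$. A job of a later batch takes more than
$C(b)$ time units on level $k$, so the player cannot put it there. The
final load of every machine of level $k$ is therefore at most
$C(t_k)\le(1+\delta)z$.

Consider the moment when $x_k$ is chosen. Call a machine of level $k$
\emph{high} if its load then exceeds $z$, and \emph{low} otherwise. We
first bound the fraction of high machines.

If the first alternative of Lemma~\ref{lem:intervals}(iii) holds, there are
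none. Under the second alternative, every load was at most $z'_k$ before
batch $k$. Each high machine has thus received fine load greater than
$z-z'_k\ge0.0099z$ from this batch. The fine jobs of the batch have total
size at most $\xi V_kq$, and the level has total speed $V_kq$. In both
cases, the fraction of high machines is at most
\[
\frac{\xi}{0.0099z}=\frac{5\delta}{0.0099}\le0.169.
\]

Now take a low machine with load $L$, and put $G=((1+\delta)z-L)/\xi$.
Since $0\le L\le z$,
\[
\frac15\le G\le\frac{1+\delta}{5\delta}\le601.
\]
From now on, this machine can receive only coarse jobs of batch $k$, each
with processing time $x_k\xi$. Whatever the player does, its final load is
at most
\[
(1+\delta)z-\xi\,(G\bmod x_k).
\]
By Lemma~\ref{lem:remainder}, the average of this bound over $x_k\in X$ is
at most $(1+\delta)z-\xi/5=z$.

The adversary can therefore choose one $x_k$ for which the bound averages
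at most $z$ over the low machines. High machines end with load at most
$(1+\delta)z$. The average final load of the level is thus at most
$(1+0.169\,\delta)z$.
\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let the adversary follow Lemma~\ref{lem:level} in every batch. By
Lemma~\ref{lem:intervals}(iv) and \eqref{eq:grid}, the total size assigned
to levels $1,\dots,K$, divided by $q$, is at most
\[
\frac{(1+0.169\,\delta)(1-\delta/2+\delta^2)}{1-0.168\,\delta}
\int_a^bg(t)\,dt
\le(1-0.16\,\delta)\int_a^bg(t)\,dt.
\]
The inequality holds because the numerator is at most
$1-0.331\,\delta+\delta^2\le1-0.328\,\delta$.

We have $0.16\,\delta\gamma>1.44\cdot10^{-4}$, so
$(1-0.16\,\delta)\gamma<e$. By Lemma~\ref{lem:range}, the bound above is at
most
\[
(1-0.16\,\delta)\bigl(\gamma(b-a)-3\bigr)\le e(b-a)-2.99.
\]
Level $K+1$ receives total size at most $C(b)e^{-b}q=g(b)q\le2.72q$. By
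\eqref{eq:total}, the player rejects jobs of total size at least
\[
(2.99-2.72-0.1)\,q=0.17\,q.
\]

The trial therefore defeats $c$, and it is legal by Lemma~\ref{lem:legal}.
Since $c$ was an arbitrary profile of mean less than $\alpha$,
Theorem~\ref{thm:reduction} applies with $\kappa=e+10^{-4}<\alpha$.
\end{proof}

\section{Known job sequences}

The input in Section~\ref{sec:lower} hides job sizes as well as the point
where the sequence ends. The following standard application of random
doubling \citep[see, e.g.,][]{Chakrabarti1996} shows that this is
necessary.

\begin{proposition}
\label{prop:known}
For every speed vector and every finite job sequence, there is a random
assignment whose restriction to each prefix $I$ has expected makespan at
most $e\OPT(I)$.
\end{proposition}

\begin{proof}
Draw $\theta$ uniformly from $[0,1)$, and put $y_i=e^{i+\theta}$ for
$i\in\mathbb Z$. A job has class $i$ if the optimum of the prefix ending
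with it lies in $(y_{i-1},y_i]$. Assign the jobs of class $i$ as in an
optimal schedule for the longest prefix whose optimum is at most $y_i$.
They add at most $y_i$ to each load.

If $y_{i-1}<\OPT(I)\le y_i$, the makespan on $I$ is at most
$\sum_{l\le i}y_l=ey_i/(e-1)$. The variable $\log(y_i/\OPT(I))$ is uniform
on $[0,1)$, so $\mathbb E[y_i]=(e-1)\OPT(I)$.
\end{proof}

Together with the lower bound of \citet{ChenXiao2026}, which uses the
prefixes of one sequence, this shows that the ratio is exactly $e$ when
only the length of the input is hidden.

\section{Conclusion}

Randomized online makespan scheduling on related machines has competitive
ratio strictly greater than $e$. It is thus harder than both the preemptive
problem and the problem with a known job sequence. The optimal ratio
remains open, between $e+10^{-4}$ and $4.3111$.

Theorem~\ref{thm:reduction} allows further lower bounds to be sought in a
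deterministic game. It also suggests a structural question. A deterministic
algorithm corresponds to a profile proportional to the optimum, whereas
random doubling corresponds to a staircase. We do not know whether any
profile does better than the proportional one in this game.

\end{document}
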